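\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\cut}[1]{\|#1\|_\square}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{The mixing time of exponential random graphs\\ at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{exponential random graph} is the canonical ensemble associated with finitely many subgraph densities. Bhamidi, Bresler and Sly proved in 2008 that, for ferromagnetic interactions at low temperature, its Glauber dynamics on $n$ vertices has mixing time $e^{\Omega(n)}$. The trivial upper bound is $e^{O(n^2)}$, and the order of the exponent has remained open.

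In the present paper we determine the logarithmic asymptotics of the mixing time for every choice of subgraphs and almost every choice of parameters. Both bounds are attained: the low-temperature regime splits into a \emph{linear} phase, with mixing time $e^{(\gamma+o(1))n}$, and a \emph{quadratic} phase, with mixing time $e^{(\Gamma+o(1))n^2}$. The constant $\gamma$ is an explicit barrier for the degree of a single vertex, and the quadratic phase is where this barrier is infinite. The constant $\Gamma$ is a barrier in the space of graphons. For edges and one regular subgraph, the mixing time is $e^{\Theta(n^2)}$ exactly when the metastable density lies in the \emph{replica symmetric} region of Lubetzky and Zhao. This criterion parallels the link between coexisting densities and convex minorants, found by den Hollander and Markering in their study of ensemble equivalence, for the ensemble seen by one vertex.
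\end{abstract}

\section{Introduction and main results}

Section~\ref{ss.back} describes the problem and earlier work. Section~\ref{ss.prelim} defines the dynamics and the free energies that govern it. Section~\ref{ss.main} contains four theorems, which are discussed in Section~\ref{ss.disc}.

\subsection{Background and motivation}\label{ss.back}

Imposing soft constraints on the densities of a few subgraphs leads to the exponential random graph, a standard model in network statistics. It is usually sampled by \emph{Glauber dynamics}, which updates one edge at a time. For ferromagnetic interactions, much of its behaviour is encoded in a function $\ell$ of the edge density. \emph{Low temperature} means that $\ell$ has several local maxima.

\begin{itemize}
\item \underline{Equilibrium:} The graph is close to an Erd\H{o}s-R\'enyi random graph whose density is a global maximiser of $\ell$ \cite{CD}, and this density can jump as the parameters vary \cite{RY}. Den Hollander and Markering \cite{dHM} showed that the coexistence of two densities at the jump causes breaking of ensemble equivalence under a single constraint. They located this phenomenon by matching the Lagrange multiplier with a supporting line of the entropy, written as a function of a power of the density. This identifies it with the convex minorant condition for replica symmetry in \cite{LZ}.
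\item \underline{Dynamics:} Bhamidi, Bresler and Sly \cite{BBS} proved that $\Theta(n^2\log n)$ updates are needed for mixing at high temperature, and $e^{\Omega(n)}$ at low temperature. Bresler, Nagaraj and Nichani \cite{BNN} proved fast approximate mixing from a well-chosen initial law, and found traps in which a single vertex has an atypical degree. Results of this kind with a fixed number of edges were recently obtained for the two-star model \cite{FLW}.
\end{itemize}

These works leave open the order of the logarithm of the low-temperature mixing time, which lies between $n$ and $n^2$. We know of no improvement of either bound. There are $\binom n2$ edge variables, and for the Curie-Weiss model the exponent is proportional to the number of variables \cite{DLP}, which suggests the order $n^2$. We show that this is true in only part of the low-temperature regime. In the remaining part a metastable phase is destroyed one vertex at a time, and the bound of \cite{BBS} has the correct order. In both cases we identify the constant in the exponent.

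Our criterion parallels the comparison made in \cite{dHM}. In a graph of density $u$, the edges at one vertex form a canonical ensemble of their own, in which the Lagrange multiplier is set by $u$. The corresponding tangent line touches the entropy at $u$. The mixing time depends on whether it is a supporting line.

\subsection{Definitions and preliminaries}\label{ss.prelim}

\subsubsection{Canonical ensemble and Glauber dynamics}

Let $H_1$ be a single edge. Let $H_2,\dots,H_s$, $s\ge2$, be simple graphs without isolated vertices and with at least two edges each. Write $k_i$ for the number of edges of $H_i$, and $d_x$ for the degree of $x\in V(H_i)$. Fix
\[
\beta=(\beta_1,\dots,\beta_s)\in\mathbb R\times(0,\infty)^{s-1}.
\]
With $t(H,G)$ the homomorphism density of $H$ in a graph $G$ on $[n]=\{1,\dots,n\}$, put
\[
T(G)=\sum_i\beta_i\,t(H_i,G),\qquad \cH(G)=n^2T(G),\qquad \mu(G)=Z_n^{-1}e^{\cH(G)}.
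\]
For a pair $e$ of vertices, let $\partial_e\cH(G)=\cH(G+e)-\cH(G-e)$. This is bounded uniformly in $n$. Apart from its linear part, $\cH$ is a multilinear polynomial with non-negative coefficients in the edge indicators. Hence $\partial_e\cH$ and $\partial_e\partial_f\cH$ are increasing in $G$, and the latter is non-negative.

In the Glauber dynamics each pair $e$ is updated at rate $1$, and becomes an edge with probability $\sigma(\partial_e\cH(G))$, where $\sigma(z)=e^z/(1+e^z)$. Using the same clocks and uniform variables for all initial graphs gives a coupling that preserves inclusion. The Dirichlet form and the relaxation time are
\[
\cE(f)=\sum_G\sum_{e\notin G}\mu(G)\,\sigma(\partial_e\cH(G))\,[f(G+e)-f(G)]^2,\qquad \trel=\sup_f\frac{\Var_\mu f}{\cE(f)}.
\]
The mixing time $\tmix$ is the first time at which the total variation distance to $\mu$ is at most $\frac14$ for every initial graph. Since $\min\mu\ge e^{-O(n^2)}$, the standard bounds \cite{LP} give $\log\tmix=\log\trel+O(\log n)$. Passing to discrete time also changes $\log \tmix$ by $O(\log n)$ only. If $\partial A$ is the set of graphs in $A$ that are one edge flip away from $A^c$, then the test function $1_A$ gives
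\begin{equation}\label{bottle}
\trel\ge\frac{\mu(A)\mu(A^c)}{n^2\mu(\partial A)}.
\end{equation}

\subsubsection{Graphons and free energy}

A graphon is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. We identify a graph with its step graphon, and $u\in[0,1]$ with a constant graphon. The cut norm is $\cut U=\sup_{S,S'}|\int_{S\times S'}U|$, and the cut distance $\delta_\square(W,W')$ is the infimum of $\cut{W-W'}$ over measure-preserving relabellings of $W'$. We use three facts from \cite{Lov}.
\begin{itemize}
\item Graphons at distance zero being identified, the space of graphons is compact under $\delta_\square$.
\item \emph{Counting lemma:} If $H$ has $k$ edges, then $|t(H,W)-t(H,W')|\le k\cut{W-W'}$. This remains true when $[0,1]$-valued vertex weights are inserted in the integrals.
\item \emph{Weak regularity lemma:} Every graph has a vertex partition with a number of classes bounded in terms of $\eps$, such that averaging over pairs of classes changes the graph by at most $\eps$ in cut norm.
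\end{itemize}

Put
\[
I(u)=\tfrac12u\log u+\tfrac12(1-u)\log(1-u),\qquad I_p(u)=u\log\frac up+(1-u)\log\frac{1-u}{1-p},
\]
and $I(W)=\int I(W(x,y))\,dx\,dy$. The \emph{free energy} and its restriction to constants are
\[
F(W)=T(W)-I(W),\qquad \ell(u)=\sum_i\beta_iu^{k_i}-I(u).
\]
The function $F$ is upper semicontinuous for $\delta_\square$. By the large deviation principle of \cite{CV} and Varadhan's lemma, for $\delta_\square$-closed $\mathcal A$ and $\delta_\square$-open $\mathcal O$,
\begin{equation}\label{ldp}
\limsup_{n\to\infty}n^{-2}\log\sum_{G\in\mathcal A}e^{\cH(G)}\le\sup_{\mathcal A}F,\qquad
\liminf_{n\to\infty}n^{-2}\log\sum_{G\in\mathcal O}e^{\cH(G)}\ge\sup_{\mathcal O}F.
\end{equation}
As observed in \cite{CD}, H\"older's inequality gives
\begin{equation}\label{holder}
F(W)\le\int\ell(W(x,y))\,dx\,dy.
\end{equation}

Let $M\subset(0,1)$ be the finite set of local maximisers of $\ell$, and fix a global maximiser $u^*$. By \eqref{holder}, $\max F=\ell(u^*)$. We say that $\beta$ is at \emph{low temperature} when $|M|\ge2$. The \emph{graphon barrier} is
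\begin{equation}\label{Gamma}
\Gamma=\sup_W\,[F(W)-\Lambda(W)],\qquad \Lambda(W)=\sup_{(W_t)}\ \inf_{t\in[0,1]}F(W_t),
\end{equation}
where $(W_t)$ runs over the paths from $W$ to $u^*$ that are continuous in cut norm.

\subsubsection{Free energy of a single vertex}

The energy and the free energy, on scale $n$, of a vertex of degree $an$ attached to a graph of density $u$ are
\begin{equation}\label{phi}
E_u(a)=\sum_i\beta_i\sum_{x\in V(H_i)}a^{d_x}u^{k_i-d_x},\qquad \varphi_u(a)=E_u(a)-2I(a).
\end{equation}
Primes on these functions denote derivatives in $a$. Note that $\varphi_u'(0+)=+\infty$ and $\varphi_u'(1-)=-\infty$, and that $\varphi_u'(a)=0$ if and only if $\sigma(E_u'(a))=a$. The \emph{depth} of $u\in M$ is
\[
D(u)=\inf_{a\colon\varphi_u(a)>\varphi_u(u)}\ \max_{x\text{ between }u\text{ and }a}\,[\varphi_u(u)-\varphi_u(x)],
\]
with $D(u)=\infty$ when $u$ is a global maximiser of $\varphi_u$. At low temperature, the \emph{vertex barrier} is
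\begin{equation}\label{gamma}
\gamma=\max_{u\in M\setminus\{u^*\}}D(u).
\end{equation}

\begin{definition}{\bf[Generic parameters]}
We call $\beta$ \emph{generic} when
\begin{itemize}
\item[(G1)] $\ell''\neq0$ at every zero of $\ell'$;
\item[(G2)] there are no $u\in M$ and $a\in(0,1)\setminus\{u\}$ with $\varphi_u(a)=\varphi_u(u)$ and $\varphi_u'(a)=0$.
\end{itemize}
\end{definition}

\begin{lemma}{\bf[Basic properties]}\label{basic}\\
(a) If $u\le u'$, then $\varphi_{u'}-\varphi_u$ is non-decreasing. Moreover, $\varphi_u'(u)=2\ell'(u)$.\\
(b) $\varphi_u'\le2\ell'$ to the right of $u$, and $\varphi_u'\ge2\ell'$ to the left of $u$. In particular, $D(u)=\infty$ for every global maximiser $u$ of $\ell$.\\
(c) $\varphi_u''(u)\le2\ell''(u)$.\\
(d) For every $\beta_2,\dots,\beta_s$, the vector $\beta$ is generic for almost every $\beta_1$.
\end{lemma}

\begin{proof}
The term $i=1$ in \eqref{phi} does not depend on $u$, the other coefficients are positive, and $\sum_xd_x=2k_i$. This gives (a). Comparing $\varphi_u'(a)$ with $\varphi_a'(a)$ gives the inequalities in (b), and integrating them gives $\varphi_u(a)-\varphi_u(u)\le2[\ell(a)-\ell(u)]$. Part (c) follows from $\sum_xd_x(d_x-1)\le2k_i(k_i-1)$.

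For (d), note that $\ell'(u)=0$ if and only if $\beta_1=B(u):=I'(u)-\sum_{i\ge2}\beta_ik_iu^{k_i-1}$, and that $\ell''=-B'$. So (G1) fails only at critical values of $B$, which form a null set by Sard's theorem. Let $g(u,a)$ be $\varphi_u(a)-\varphi_u(u)$ evaluated at $\beta_1=B(u)$. Since $\varphi_u'(u)=0$,
\[
\partial_ug(u,a)=2B'(u)(a-u)+\big[(\partial_uE_u)(a)-(\partial_uE_u)(u)\big],
\]
where $\partial_uE_u$ is taken at fixed $\beta_1$. If $B'(u)>0$ and $a\ne u$, then by (a) this is non-zero. Hence $\{g=0\}$ is locally the graph of a smooth function $u=U(a)$, and (G2) fails only at critical values of such functions. These form a null set, and so does their image under $B$.
\end{proof}

\subsection{Main results}\label{ss.main}

\subsubsection{Order of the mixing time}

The first two theorems together give the asymptotics of $\log\tmix$ at every generic point of the low-temperature regime.

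\begin{theorem}{\bf[Linear phase]}\label{thm.lin}
Let $\beta$ be generic and at low temperature. If $\gamma<\infty$, then
\[
\lim_{n\to\infty}n^{-1}\log\tmix=\gamma>0.
\]
\end{theorem}

\begin{theorem}{\bf[Quadratic phase]}\label{thm.quad}
For every $\beta$,
\[
\lim_{n\to\infty}n^{-2}\log\tmix=\Gamma.
\]
If $\beta$ is generic and at low temperature, then $\Gamma>0$ if and only if $\gamma=\infty$.
\end{theorem}

\subsubsection{Replica symmetry}

The other two theorems concern the case $s=2$. Write $H=H_2$ and $k=k_2$, let $d$ be the maximal degree of $H$, and put $p=\sigma(2\beta_1)$. The equation $\ell''(u)=0$ reads $2\beta_2k(k-1)u^{k-1}(1-u)=1$ and has at most two roots. So at low temperature $\ell$ has exactly two local maximisers, $u^*$ and $u^\circ$, with one local minimiser $w$ between them.

We call $r\in(p,1)$ \emph{symmetric} when $(r^d,I_p(r))$ lies on the convex minorant of $x\mapsto I_p(x^{1/d})$. For regular $H$ with $d\geq 2$, this is exactly the condition for replica symmetry of the upper tail event $\{t(H,G(n,p))\ge r^k\}$ \cite[Theorem~1.1]{LZ}.

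\begin{theorem}{\bf[Dynamical phase diagram]}\label{thm.phase}
Let $H$ be regular, and let $\beta$ be generic and at low temperature.\\
(a) $\tmix=e^{\Theta(n^2)}$ if $u^\circ$ is symmetric, and $\tmix=e^{\Theta(n)}$ otherwise.\\
(b) If $H$ is a triangle, then $u^\circ$ is symmetric if and only if
\[
-2\beta_1\le\xi(u^\circ),\qquad\text{where }\ \xi(u)=\frac1{2u-1}\log\frac u{1-u},\quad\xi(\tfrac12)=2.
\]
Each of the two alternatives holds on a non-empty open set of parameters.
\end{theorem}

\begin{theorem}{\bf[Value of the graphon barrier]}\label{thm.value}
For every $H$ and every $\beta$ at low temperature,
\[
\Gamma\le\ell(u^\circ)-\ell(w),
\]
with equality when $w$ is symmetric.
\end{theorem}

\subsection{Discussion and outline}\label{ss.disc}

{\bf 1.} Together with \cite{BBS}, Theorems~\ref{thm.lin}--\ref{thm.quad} show that for almost every $\beta$ the number of updates needed for mixing is $\Theta(n^2\log n)$, $e^{\Theta(n)}$ or $e^{\Theta(n^2)}$. Which case occurs is decided by the functions $\ell$ and $\varphi_u$ of one real variable. The mechanism in the linear phase is as follows. A vertex needs time about $e^{D(u)n}$ to move from degree $un$ to a better degree, and by monotonicity each converted vertex helps the others. The number of vertices then enters only as a prefactor.

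\medskip\noindent
{\bf 2.} The coexistence studied in \cite{dHM} occurs at $\beta_1=0$, with $\beta_2$ tuned so that $\ell(u^\circ)=\ell(u^*)$. For $\tau$ between $(u^\circ)^k$ and $(u^*)^k$, the specific relative entropy of the microcanonical ensemble with respect to the canonical ensemble is
\[
s_\infty(\tau)=\ell(u^*)-\sup\{F(W)\colon t(H,W)=\tau\}.
\]
Every path from $u^\circ$ to $u^*$ crosses each of these level sets, so $\Gamma\ge\sup_\tau s_\infty(\tau)$. When $w$ is symmetric, the proof of Theorem~\ref{thm.value} gives $\Gamma=s_\infty(w^k)$. In that case the mixing exponent \emph{equals} the largest specific relative entropy. This applies to every $H$ with $d\le4<k$, for instance $K_4$, since $x\mapsto I_{1/2}(x^{1/d})$ is convex for $d\le4$.

\medskip\noindent
{\bf 3.} Several ingredients come from earlier work. Conditioning on everything except the edges at one vertex is the cavity method of \cite{BNN}. Testing a constant graphon by altering a few vertices goes back to \cite{LZ}. We use the censoring inequality of \cite{PW}, and our final contraction step follows \cite{BBS}. The main new steps are a bound on the spectral gap at one vertex, its iteration through stochastic domination by Erd\H{o}s-R\'enyi random graphs, and the local stability estimate that gives the matching lower bound.

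\medskip\noindent
{\bf 4.} Two points remain open. We do not determine the order of $\log\tmix$ at non-generic parameters with $\Gamma=0$. In the quadratic phase we evaluate \eqref{Gamma} in closed form only in the setting of Theorem~\ref{thm.value}.

\medskip\noindent
{\bf Outline.} Sections~\ref{s.lin}--\ref{s.value} contain the proofs of Theorems~\ref{thm.lin}--\ref{thm.value}, in that order. The symbols $C$ and $\kappa$ denote positive constants that do not depend on $n$ and may change from line to line, and $n$ is always large. A constant $C$ that multiplies $\eps$ does not depend on $\eps$.

\section{Proof of Theorem~\ref{thm.lin}}\label{s.lin}

Throughout this section $\beta$ is generic. For $u\in M$, Lemma~\ref{basic} gives $\varphi_u'(u)=0$ and $\varphi_u''(u)<0$. Hence $D(u)>0$, and so $\gamma>0$.

\subsection{Adding one vertex}

Let $K$ be a graph on $[n]$ in which $v$ is isolated. For $N\subset[n]\setminus\{v\}$, let $K+N$ be the graph obtained by joining $v$ to $N$.

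\begin{lemma}{\bf[Energy estimates]}\label{energy}
Fix $u\in[0,1]$ and $\delta>0$.\\
(a) If $\cut{K-u}\le\eps$, then $|\cH(K+N)-\cH(K)-nE_u(|N|/n)|\le C(\eps n+1)$ for all $N$.\\
(b) Let $K\sim G(n-1,u)$ on $[n]\setminus\{v\}$, and let $N$ be an independent uniform set of size $j$. Uniformly in $j$ and $y\neq v$,
\[
\Pb\big(|\partial_{vy}\cH(K+N)-E_u'(j/n)|>\delta\big)\le e^{-\kappa n}.
\]
(c) Let $G\sim G(n,u)$. With probability at least $1-e^{-\kappa n}$, for all pairs $e$,
\[
|\partial_e\cH(G)-E_u'(u)|\le\delta,\qquad\Big|\sum_{f\ne e}\partial_e\partial_f\cH(G)-2\sum_{i\ge2}\beta_ik_i(k_i-1)u^{k_i-2}\Big|\le\delta.
\]
\end{lemma}

\begin{proof}
(a) Homomorphisms that send two or more vertices to $v$ contribute $O(1)$. For those that send only $x\in V(H_i)$ to $v$, apply the counting lemma to $H_i-x$, with weight $1_N$ at the neighbours of $x$. Their contribution is $n\beta_i(|N|/n)^{d_x}u^{k_i-d_x}+O(\eps n+1)$.

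(b), (c) In (b), first let $N$ contain each vertex independently with probability $j/(n-1)$. Each of the three quantities is a sum over maps $V(H_i)\to[n]$ with two vertices pinned at the ends of the given pair, and each map has weight $O(n^{2-|V(H_i)|})$. Non-injective maps contribute $O(1/n)$. Summing over the oriented edge of $H_i$ that is pinned shows that the means are the stated values up to $O(1/n)$. Changing the edges at one of the other $n-2$ vertices changes each quantity by $O(1/n)$. The bounded differences inequality under vertex exposure therefore gives the bound $e^{-\kappa n}$. Finally, condition on $\{|N|=j\}$ in (b), which has probability at least $1/n$, and take a union bound in (c).
\end{proof}

\subsection{Lower bound}

Let $u\in M$ and $0<c<D(u)$. Let $b_+$ be the first point to the right of $u$ at which $\varphi_u$ equals $\varphi_u(u)-c$, with $b_+=1$ if there is none. Define $b_-<u$ in the same way, and put $J=[b_-,b_+]$. By the definition of $D(u)$, we have $\varphi_u\le\varphi_u(u)$ on $J$. Equality at $a\ne u$ cannot occur at an endpoint of $J$, because of the choice of $b_\pm$ and the infinite slopes at $0$ and $1$. It cannot occur in the interior, because of (G2). Hence
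\begin{equation}\label{strict}
\varphi_u(a)<\varphi_u(u),\qquad a\in J\setminus\{u\}.
\end{equation}
If $D(u)=\infty$, then the same reasoning gives \eqref{strict} for $J=[0,1]$.

\begin{lemma}{\bf[Local stability]}\label{local}
Let $u\in M$, and let $J$ be a closed interval that contains $u$ and satisfies \eqref{strict}. There is an $\eps_0>0$ such that $F(W)<\ell(u)$ whenever $0<\cut{W-u}\le\eps_0$ and the degree function $d_W(x)=\int W(x,y)\,dy$ takes its values in $J$ almost everywhere.
\end{lemma}

\begin{proof}
Put $m=\int W$, $U=W-m$ and $S=I(W)-I(m)=\frac12\int I_m(W)$. Then $|m-u|\le\eps_0$ and $\cut U\le2\eps_0$. We have
\begin{equation}\label{entropy}
S\ge\|U\|_2^2,\qquad S\ge\int I_m(d_W(x))\,dx.
\end{equation}
The first bound is Pinsker's inequality. For the second, the relative entropy of the probability density $W/m$ with respect to $d_W(x)d_W(y)/m^2$ is non-negative. This says that $\int W\log(W/m)\ge2\int d_W\log(d_W/m)$. Now add the same inequality for $1-W$.

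Expand $t(H_i,m+U)$ as a sum over subsets of the edges of $H_i$. A subset with an isolated edge contributes $0$, because $\int U=0$. The stars with at least two edges contribute a total of $\int R_m(d_W(x))\,dx$ to $T(W)$, where
\[
R_m(a)=E_m(a)-E_m(m)-E_m'(m)(a-m).
\]
Every other non-empty subset contains a triangle, a path with three edges, or two vertex-disjoint paths with two edges. Each of these has density at most $\|U\|_2^3$ in $|U|$, because the operator norm of $|U|$ is at most $\|U\|_2\le1$. Since $|U|\le1$, we obtain
\begin{equation}\label{expand}
F(W)-\ell(m)\le\int R_m(d_W(x))\,dx-S+C\|U\|_2^3.
\end{equation}

For $\eps_0$ small and all $a\in J$,
\[
R_m(a)-I_m(a)=\varphi_m(a)-\varphi_m(m)-\varphi_m'(m)(a-m)\le-\kappa(a-m)^2.
\]
For $a$ near $u$ this follows from $\varphi_u''(u)<0$, and for the other $a$ from \eqref{strict} and compactness. Since also $R_m(a)\le C(a-m)^2$, there is an $\eta\in(0,1)$ with $R_m\le(1-\eta)I_m$ on $J$. By \eqref{entropy} and \eqref{expand},
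\[
F(W)-\ell(m)\le-\eta\|U\|_2^2+C\|U\|_2^3.
\]
This is negative for $0<\|U\|_2<\rho:=\eta/C$. For $\|U\|_2\ge\rho$, the counting lemma gives $F(W)-\ell(m)\le C\eps_0-\rho^2$, which is negative after decreasing $\eps_0$. Finally, $\ell(m)<\ell(u)$ unless $m=u$.
\end{proof}

Now choose $u\in M\setminus\{u^*\}$ with $D(u)=\gamma<\infty$, and $c<\gamma$. With $J$ as above and $\eps<\eps_0$ small, put
\[
A=\{G\colon\cut{G-u}\le\eps,\ \deg_G(v)\in nJ\text{ for all }v\},\qquad A'=\{G\in A\colon\cut{G-u}\le\eps/2\}.
\]
The graph $G(n,u)$ lies in $A$ with high probability, so $\sum_{G\in A}e^{\cH(G)}\ge e^{n^2(\ell(u)-o(1))}$. The graphons with degrees in $J$ and $\eps/2\le\cut{W-u}\le\eps$ form a compact set, on which $\sup F<\ell(u)$ by Lemma~\ref{local}. Thus \eqref{ldp} gives
\begin{equation}\label{shell}
\mu(A\setminus A')\le e^{-\kappa n^2}\mu(A).
\end{equation}
Also $\mu(A)\to0$, because $\ell(u)<\ell(u^*)$ by Lemma~\ref{basic}(b).

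A graph in $\partial A\cap A'$ has a vertex $v$ whose degree is within $1$ of $nb$, where $b\in(0,1)$ is an endpoint of $J$. Fix $v$ and $b$, and write such a graph as $K+N$. Then $\cut{K-u}\le\eps$. Therefore the set
\[
Y=\{y\ne v\colon\deg_K(y)\notin[nb_-,nb_+-1]\}
\]
has at most $C\eps n$ elements. Group these graphs according to $(K,N\cap Y)$. By Lemma~\ref{energy}(a), the sum of $e^{\cH}$ over one group is at most $\exp[\cH(K)+n\varphi_u(b)+C\eps n]$.

Keep $K$ and $N\cap Y$ fixed, and replace $N\setminus Y$ by any subset of $[n]\setminus(Y\cup\{v\})$ of size $\lfloor u(n-1-|Y|)\rfloor$. All the resulting graphs lie in $A$: degrees in $Y$ do not change, the other degrees lie in $nJ$ by construction, and the cut norm changes by $O(1/n)$. The sum of $e^{\cH}$ over them is at least $\exp[\cH(K)+n\varphi_u(u)-C\eps n]$. Different groups give disjoint sets of graphs. Since $\varphi_u(b)=\varphi_u(u)-c$, summing over the groups, over $v$ and over $b$ gives
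\[
\mu(\partial A\cap A')\le2n\,e^{-(c-C\eps)n}\mu(A).
\]
Insert this and \eqref{shell} into \eqref{bottle}, and let $\eps\downarrow0$ and then $c\uparrow\gamma$. We obtain $\liminf_n n^{-1}\log\tmix\ge\gamma$.

\subsection{Upper bound}

We first show that a barrier larger than $\gamma$ is never needed to make progress towards $u^*$.

\begin{lemma}{\bf[No deeper traps]}\label{notrap}
Let $\gamma<c<\infty$ and $u\in[0,u^*)$. There is a $b\in(u,1]$ such that $\varphi_u(x)-\varphi_u(y)\le c$ for all $0\le x\le y\le b$, and all maximisers of $\varphi_u$ on $[0,b]$ lie in $(u,b)$.
\end{lemma}

\begin{proof}
Call $y$ \emph{blocked} when there is a $b\in[y,1]$ such that $\varphi_y\le\varphi_y(y)$ on $[y,b]$, and either $b=1$ or $\varphi_y(b)\le\varphi_y(y)-c$. The set of blocked points is closed and does not contain $0$. Suppose that it meets $[0,u^*)$, and let $y$ be its smallest element.

No $x<y$ can satisfy $\varphi_x\le\varphi_x(x)$ on $[x,y]$. Indeed, such an $x$ would be blocked, since by Lemma~\ref{basic}(a)
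\[
\varphi_x(a)-\varphi_x(x)\le\varphi_x(a)-\varphi_x(y)\le\varphi_y(a)-\varphi_y(y),\qquad a\ge y.
\]
This has two consequences. First, $y$ maximises $\varphi_y$ on $[0,y]$, because a maximiser $x<y$ would satisfy $\varphi_x(a)-\varphi_x(x)\le\varphi_y(a)-\varphi_y(x)\le0$ on $[x,y]$. So $y$ is a local maximiser of $\varphi_y$, and $\ell'(y)=0$. Second, $\ell''(y)>0$ is impossible, because then $\varphi_x'\le2\ell'\le0$ on $[x,y]$ for $x$ slightly below $y$. By (G1), $y\in M\setminus\{u^*\}$. But $y$ is blocked and maximises $\varphi_y$ on $[0,y]$, so $D(y)\ge c>\gamma$. This contradiction shows that no point of $[0,u^*)$ is blocked.

Let $b$ be the first point at which $\max_{[0,b]}\varphi_u-\varphi_u(b)=c$, with $b=1$ if there is none. Let $x$ maximise $\varphi_u$ on $[0,b]$. Then $x<b$. If $x\le u$, then $\varphi_x(a)-\varphi_x(x)\le\varphi_u(a)-\varphi_u(x)$ for $a\ge x$, so $x$ is blocked. Hence $x>u$.
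\end{proof}

For two sequences of laws on graphs or on sets, write $\nu\succeq\nu'$ when there are couplings of $X\sim\nu$ and $X'\sim\nu'$ with $\Pb(X\supset X')\ge1-e^{-\kappa n}$.

Given $K$ and $b$, the \emph{capped dynamics} at $v$ is the Glauber dynamics of $K+N$ in which only the pairs containing $v$ are updated, and additions that would make $|N|>bn$ are rejected.

\begin{lemma}{\bf[Relaxation of one vertex]}\label{star}
Suppose that $\varphi_u(x)-\varphi_u(y)\le c$ for all $0\le x\le y\le b$, and that all maximisers of $\varphi_u$ on $[0,b]$ lie in $(u',b)$. Let $\delta>0$ and $K\sim G(n-1,u)$. Outside a set of graphs $K$ of probability $e^{-\kappa n}$, and uniformly in $K$, the capped dynamics started from $N=\emptyset$ has at time $e^{(c+\delta)n}$ a law $\nu_K\succeq\mathrm{Ber}(u')^{\otimes(n-1)}$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. By Hoeffding's inequality and a union bound over pairs of vertex sets, we may assume that $\cut{K-u}\le n^{-1/3}$. By Lemma~\ref{energy}(b) and Markov's inequality, we may also assume that, for every $j$, all but a fraction $e^{-\kappa n}$ of the sets $N$ of size $j$ satisfy
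\begin{equation}\label{fields}
|\partial_{vy}\cH(K+N)-E_u'(j/n)|\le\eta\qquad\text{for all }y\ne v.
\end{equation}

Put $n_b=\min\{\lfloor bn\rfloor,n-1\}$. The capped dynamics is reversible with respect to $\pi(N)\propto e^{\cH(K+N)}$ on $\{|N|\le n_b\}$. By Lemma~\ref{energy}(a), $\pi$ agrees up to a factor $e^{o(n)}$ with the law under which $N$ is uniform given its size, and the size equals $j$ with probability $\omega_j\propto e^{n\varphi_u(j/n)}$. By assumption, $\omega_i\le e^{cn}\omega_j$ for $i\le j\le n_b$.

\medskip\noindent
\emph{Spectral gap.} For a function $f$, let $f_j$ and $V_j$ be its mean and variance on uniform sets of size $j$. Let $Q_j$ be the mean of $[f(N)-f(N\setminus\{y\})]^2$ over uniform pairs $y\in N$ with $|N|=j$, and put $Q_0=0$. Then $(f_j-f_{j-1})^2\le Q_j$. Consider the walk on sets of size $j$ that removes a uniform element and then adds a uniform element outside the remaining set. This is a lazy Bernoulli-Laplace chain, whose spectral gap is $(n-1)/[j(n-j)]\ge1/j$ \cite{DS}. Hence $V_j\le2jQ_j$, and
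\[
\Var_\pi f\le e^{o(n)}\sum_i\omega_i\big[V_i+(f_i-f_{n_b})^2\big]
\le e^{o(n)}\sum_i\omega_i\sum_{j\ge i}Q_j
\le e^{cn+o(n)}\sum_j\omega_jQ_j.
\]
All permitted moves have rates bounded below, so the Dirichlet form of the capped dynamics is at least $e^{-o(n)}\sum_j\omega_jQ_j$. Its relaxation time is therefore at most $e^{cn+o(n)}$. Since $\min\pi\ge e^{-Cn}$, the total variation distance between $\nu_K$ and $\pi$ is at most $e^{-n}$.

\medskip\noindent
\emph{Domination.} With $\pi$-probability at least $1-e^{-\kappa n}$, the estimate \eqref{fields} holds and $|N|/n$ is within $\eta$ of a maximiser $a$ of $\varphi_u$ on $[0,b]$. These maximisers form a compact subset of $(u',b)$ and satisfy $\sigma(E_u'(a))=a$. For $\eta$ small, the cap is therefore inactive on this event, and every $y$ belongs to $N$ with conditional probability at least $u'$ given the other coordinates.

Start from $N\sim\pi$ and resample each $y$ once, in a fixed order, including $y$ when an independent uniform variable $U_y$ is at most this conditional probability. The law is $\pi$ after every step. With probability at least $1-ne^{-\kappa n}$, the final set contains $\{y\colon U_y\le u'\}$.
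\end{proof}

\paragraph{Sweeping through the vertices.}
Fix $c>\gamma$ and $\delta>0$, and put $t_*=e^{(c+2\delta)n}$. A \emph{sweep} consists of $n$ consecutive periods of length $t_*$. During period $v$ only the pairs containing $v$ are updated.

Suppose that $u\le u'$ and $b$ satisfy the hypotheses of Lemma~\ref{star} with $c+\delta$ in place of $c$. We claim that a sweep turns a law $\succeq G(n,u)$ into a law $\succeq G(n,u')$.

Let $P_v$ be the product law with edge probability $u'$ on the pairs that meet $\{1,\dots,v\}$, and $u$ on the others. Suppose that at the start of period $v$ the current graph $X$ contains a graph $X'\sim P_{v-1}$. Deleting the edges of $X'$ at $v$ and independently thinning the others gives $K\subset X'$ with $K\sim G(n-1,u)$. Run the capped dynamics in $K$ from $N=\emptyset$, with the same clocks and uniform variables as $X$. The neighbourhood of $v$ in $X$ contains $N$ at all times, by monotonicity and because the cap only rejects additions. By Lemma~\ref{star}, up to an error probability $e^{-\kappa n}$, the final $N$ contains a $\mathrm{Ber}(u')$ set that is independent of $X'$. Using this set as the new neighbourhood of $v$ in $X'$ gives a graph with law $P_v$ contained in the current graph. The $n$ error probabilities add up, and the claim follows.

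Call $u$ \emph{reachable} when some fixed number of sweeps, started from the empty graph, gives a law $\succeq G(n,u)$. The reachable values form an interval containing $0$. Suppose that its supremum $\bar u$ is smaller than $u^*$, and take $b$ from Lemma~\ref{notrap} applied to $\bar u$. By continuity, there are a reachable $u\le\bar u$ and a $u'>\bar u$ for which the hypotheses of Lemma~\ref{star} hold with $c+\delta$. Then $u'$ is reachable, which is a contradiction. So every $u<u^*$ is reachable.

Let $X_t^-\subset X_t^+$ be the coupled full dynamics started from the empty and the complete graph. The censoring inequality \cite[Theorem~1.1]{PW} says the following: in a monotone spin system started from its minimal (maximal) state, deleting updates from a fixed sequence of heat-bath updates makes the final law stochastically smaller (larger). We apply it conditionally on the clocks. For every $\eps>0$ it gives a time $t_0=O(nt_*)$ such that, uniformly in $t\ge t_0$,
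\begin{equation}\label{sandwich}
\mathrm{Law}(X_t^-)\succeq G(n,u^*-\eps),\qquad G(n,u^*+\eps)\succeq\mathrm{Law}(X_t^+).
\end{equation}
The second relation is obtained by reversing the order in the whole argument. Lemma~\ref{notrap} is then used for $u>u^*$ on an interval $[b,1]$, the graph $K$ contains the actual environment of $v$, and the capped dynamics starts from the full neighbourhood and keeps $|N|\ge bn$.

\paragraph{Coalescence.}
Let $\Delta_t=X_t^+\setminus X_t^-$. Then
\[
\frac d{dt}\E|\Delta_t|=-\E|\Delta_t|+\E\sum_e\big[\sigma(\partial_e\cH(X_t^+))-\sigma(\partial_e\cH(X_t^-))\big].
\]
Fix $t\ge t_0$. By \eqref{sandwich}, Lemma~\ref{energy}(c) and monotonicity, outside an event of probability $e^{-\kappa n}$ we have, for all $e$ and $f$,
\[
\partial_e\cH(X_t^\pm)=E_{u^*}'(u^*)+O(\eps),\qquad
\sum_{e'\ne f}\partial_{e'}\partial_f\cH(X_t^+)\le2\sum_{i\ge2}\beta_ik_i(k_i-1)(u^*)^{k_i-2}+O(\eps).
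\]
Moreover, $\partial_e\cH(X_t^+)-\partial_e\cH(X_t^-)\le\sum_{f\in\Delta_t\setminus\{e\}}\partial_e\partial_f\cH(X_t^+)$, and $\sigma'(E_{u^*}'(u^*))=u^*(1-u^*)$. Hence the sum over $e$ is at most $(\rho+O(\eps))|\Delta_t|$, where
\[
\rho=2u^*(1-u^*)\sum_{i\ge2}\beta_ik_i(k_i-1)(u^*)^{k_i-2}=1+2u^*(1-u^*)\ell''(u^*)<1.
\]
For $\eps$ small we obtain
\[
\frac d{dt}\E|\Delta_t|\le-\tfrac12(1-\rho)\E|\Delta_t|+n^2e^{-\kappa n},\qquad t\ge t_0.
\]
So $\E|\Delta_t|\to0$ at $t=t_0+C\log n$. All other trajectories lie between $X^-$ and $X^+$, and therefore $\tmix\le t_0+C\log n$. Letting $c\downarrow\gamma$ and $\delta\downarrow0$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm.quad}}\label{s.quad}

An \emph{$\eps$-chain at level $L$} is a finite sequence of graphons with $F\ge L$ in which consecutive terms are within $\eps$ in $\delta_\square$. Given such a chain from $W$ to $u^*$, we can successively relabel the terms after $W$ so that consecutive terms are within $2\eps$ in cut norm. Since $T$ is Lipschitz and $I$ is convex,
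\begin{equation}\label{chain}
F\ge L-C\eps\quad\text{along the piecewise linear path through the relabelled chain.}
\end{equation}

\paragraph{Lower bound.}
Since $\trel\ge n^{-2}$, we may assume that $\Gamma>0$. Take $W$ and $L$ with $\Lambda(W)<L<F(W)$. By \eqref{chain}, for $\eps$ small there is no $\eps$-chain at level $L$ from $W$ to $u^*$. Let $\cC$ be the set of graphons that can be reached from $W$ by such chains. Every graphon outside $\cC$ with $F\ge L$, and in particular $u^*$, is at distance at least $\eps$ from $\cC$.

Put $A=\{G\colon\delta_\square(G,\cC)\le\eps/2\}$. Then $A$ contains all graphs near $W$, and $A^c$ contains all graphs near $u^*$. The set $\partial A$ lies in the closed set $\{\eps/4\le\delta_\square(\cdot,\cC)\le\eps/2\}$, on which $F<L$. By \eqref{bottle} and \eqref{ldp},
\[
\liminf_{n\to\infty}n^{-2}\log\trel\ge F(W)-L.
\]
Let $L\downarrow\Lambda(W)$ and take the supremum over $W$.

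\paragraph{Upper bound.}
Fix a small $\eps>0$ and a function $f$. Let $\osc f(G)$ be the maximum of $|f(G)-f(G')|$ over all $G'$ within Hamming distance $\eps n^2$ of $G$. By Cauchy-Schwarz along a shortest path, $\osc f(G)^2$ is at most $n^2$ times the sum of $[f(Z)-f(Z')]^2$ over all neighbouring pairs $Z,Z'$ in this ball. In the ball $\mu(G)\le e^{C\eps n^2}\mu(Z)$, and each pair lies in at most $e^{C\eps\log(1/\eps)n^2}$ balls. Hence
\begin{equation}\label{osc}
\sum_G\mu(G)\osc f(G)^2\le e^{C\eps\log(1/\eps)n^2}\cE(f).
\end{equation}
We will join every graph to an independent copy of $G(n,u^*)$ by a bounded number of jumps of size at most $\eps n^2$, and bound the load that this puts on each graph.

\medskip\noindent
$\bullet$ \emph{Classes.} For each $G$, choose a weakly regular partition with a number of classes bounded in terms of $\eps$. For a pair $e$ of distinct vertices, let $q_e$ be the proportion of edges among all pairs of distinct vertices joining the same two classes as $e$. Let $W$ be the step graphon with values $q_e$, and with value $0$ on the $n$ diagonal cells. We choose the partition so that $\cut{G-W}\le\eps$. Let $\cC_W$ be the set of graphs to which $W$ is assigned. There are $e^{o(n^2)}$ such sets.

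Let $Q_W$ be the product law with edge probabilities $q_e$. Every $G\in\cC_W$ satisfies $Q_W(G)=e^{n^2I(W)}$, and so
\begin{equation}\label{class}
e^{\cH(G)}\le e^{n^2(F(W)+C\eps)}Q_W(G),\qquad G\in\cC_W.
\end{equation}

\medskip\noindent
$\bullet$ \emph{First part of the route.} Fix $G\in\cC_W$ and put $R_1=\lceil1/\eps\rceil$. Let $U_e$ be uniform on $[0,1]$ and $\tau_e$ uniform on $\{1,\dots,R_1\}$, all independent. For $0\le j\le R_1$, let $G_j$ agree with $G$ on the pairs with $\tau_e>j$, and with $\{e\colon U_e\le q_e\}$ on the other pairs. With probability $1-o(1)$, uniformly in $G$,
\begin{equation}\label{good1}
\cut{G_j-W}\le2\eps,\qquad\log Q_W(G_j)\le n^2(I(W)+\eps).
\end{equation}
Indeed, $G_j$ has independent edges, and its mean is a convex combination of $G$ and $W$. Also, $\log Q_W(G_j)$ has mean $n^2I(W)$ and is a sum of independent terms bounded by $2\log n$ in absolute value.

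The passage from $G$ to $G_j$ preserves $Q_W$. So \eqref{class} gives, for every graph $Z$,
\begin{equation}\label{load1}
\sum_{G\in\cC_W}e^{\cH(G)}\,\Pb_G\big(G_j=Z,\ \eqref{good1}\big)\le e^{n^2(F(W)+C\eps)}e^{n^2(I(W)+\eps)}1_{\{\cut{Z-W}\le2\eps\}}\le e^{C\eps n^2}e^{\cH(Z)}.
\end{equation}

\medskip\noindent
$\bullet$ \emph{Second part of the route.} By \eqref{Gamma}, there is an $\eps$-chain at level $F(W)-\Gamma-\eps$ from $W$ to $u^*$. In a shortest such chain, non-consecutive terms are more than $\eps$ apart. By compactness, its length is bounded in terms of $\eps$. Subdividing the path in \eqref{chain}, we obtain graphons $W=W_0,\dots,W_{R_2}=u^*$, with $R_2$ bounded in terms of $\eps$, such that
\[
\|W_j-W_{j-1}\|_\infty\le\eps,\qquad F(W_j)\ge F(W)-\Gamma-C\eps.
\]
Let $x_i$ be uniform on $((i-1)/n,i/n)$, independently of everything else, and put
\[
G_{R_1+j}=\{e=\{i,i'\}\colon U_e\le W_j(x_i,x_{i'})\},\qquad0\le j\le R_2.
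\]
For $j=0$ this agrees with the earlier definition. The last graph $G_R$, $R=R_1+R_2$, has law $G(n,u^*)$.

Let $Q_{j,x}$ be the law of $G_{R_1+j}$ given $x=(x_i)$. With probability $1-o(1)$, uniformly in $W_j$,
\begin{equation}\label{good2}
T(G_{R_1+j})\ge T(W_j)-\eps,\qquad\log Q_{j,x}(G_{R_1+j})\le n^2(I(W_j)+\eps).
\end{equation}
This is Chebyshev's inequality. The first quantity has mean $T(W_j)+O(1/n)$ and variance $O(1/n)$. The second has mean $n^2I(W_j)+O(n)$ and variance $O(n^3)$, because it is a sum over pairs of terms with bounded second moments, and terms for disjoint pairs are independent. Conditioning on $x$, we get
\[
\Pb\big(G_{R_1+j}=Z,\ \eqref{good2}\big)\le e^{n^2(I(W_j)+\eps)}1_{\{T(Z)\ge T(W_j)-\eps\}}\le e^{-n^2(F(W_j)-2\eps)}e^{\cH(Z)}.
\]
Together with \eqref{class}, this yields
\begin{equation}\label{load2}
\sum_{G\in\cC_W}e^{\cH(G)}\,\Pb_G\big(G_{R_1+j}=Z,\ \eqref{good2}\big)\le e^{n^2(\Gamma+C\eps)}e^{\cH(Z)}.
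\end{equation}

\medskip\noindent
$\bullet$ \emph{Conclusion.} Let $\Omega$ be the event that \eqref{good1} and \eqref{good2} hold for all $j$, and that all jumps have size at most $\eps n^2$. Each jump size is stochastically dominated by $\mathrm{Bin}(\binom n2,\eps)$. So $\Pb_G(\Omega)\ge\frac34$ for all $G$.

Let $\bar f$ be a median of $f$ under $G(n,u^*)$. For every $G$, the inequality $|f(G_R)-f(G)|\ge|\bar f-f(G)|$ holds with probability at least $\frac12$. Therefore
\[
[f(G)-\bar f\,]^2\le4\,\E_G\big([f(G_R)-f(G)]^2;\,\Omega\big)\le4R\sum_{j=1}^R\E_G\big(\osc f(G_j)^2;\,\Omega\big).
\]
Multiply by $\mu(G)$ and sum, first over each class and then over the $e^{o(n^2)}$ classes. By \eqref{load1}, \eqref{load2} and \eqref{osc},
\[
\Var_\mu f\le e^{n^2(\Gamma+C\eps)}\sum_Z\mu(Z)\osc f(Z)^2\le e^{n^2(\Gamma+C\eps\log(1/\eps))}\cE(f).
\]
Letting $\eps\downarrow0$, we obtain $\limsup_n n^{-2}\log\trel\le\Gamma$.

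\paragraph{Positivity of $\Gamma$.}
Let $\beta$ be generic and at low temperature. If $\gamma<\infty$, then $\Gamma=0$ by Theorem~\ref{thm.lin} and the limit just proved. If $\gamma=\infty$, then some $u\in M\setminus\{u^*\}$ satisfies \eqref{strict} with $J=[0,1]$. Take $0<\eps<\min\{\eps_0,|u-u^*|\}$. By Lemma~\ref{local} and compactness, $\sup F<\ell(u)$ on the sphere $\{\cut{W-u}=\eps\}$. Every path from $u$ to $u^*$ meets this sphere. Hence $\Lambda(u)<F(u)$, and $\Gamma>0$. \qed

\section{Proof of Theorem~\ref{thm.phase}}\label{s.phase}

Write $u=u^\circ$, so that $\gamma=D(u)$. Up to an additive constant, $\ell(r)=\beta_2r^k-\frac12I_p(r)$. Every critical point of $\ell$ therefore has $I_p'>0$, and so exceeds $p$.

(a) Since $H$ is $d$-regular, \eqref{phi} becomes, up to an additive constant,
\[
\varphi_u(a)=\lambda a^d-I_p(a),\qquad\lambda=|V(H)|\,\beta_2u^{k-d}.
\]
The relation $\varphi_u'(u)=0$ says that $\lambda$ is the slope of $x\mapsto I_p(x^{1/d})$ at $x=u^d$. So $\varphi_u(u)-\varphi_u(a)$ is the height of this function above its tangent line at $u^d$, measured at $x=a^d$. Consequently $D(u)=\infty$ if and only if the tangent is a supporting line, that is, if and only if $u$ is symmetric. Now apply Theorems~\ref{thm.lin} and~\ref{thm.quad}.

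(b) By \cite[Theorem~1.1]{LZ}, for $d=2$ the point $u$ fails to be symmetric if and only if $p<[1+(u^{-1}-1)^{1/(1-2u)}]^{-1}$. This is equivalent to $2\beta_1<-\xi(u)$.

Since $\xi\ge2$, the point $u^\circ$ is symmetric at every low-temperature parameter with $\beta_1>-1$. These parameters contain a non-empty open set, because for each $\beta_1<\frac12\log2-\frac34$ there is an open interval of $\beta_2$ on which $\ell$ has two local maxima \cite[Proposition~3.2]{RY}.

For the other alternative, take $\beta_2=1000/3$ and $2\beta_1=-\log99-\frac15$. At $u=1/100$ we have
\[
\ell'(u)=0,\qquad\ell''(u)=20-\tfrac{5000}{99}<0,\qquad\xi(u)=\tfrac{50}{49}\log99<-2\beta_1.
\]
So $u\in M$ and $D(u)<\infty$. By Lemma~\ref{basic}(b), $u$ is not a global maximiser of $\ell$, and hence $u=u^\circ$. By the implicit function theorem, the strict inequalities persist in a neighbourhood of this $\beta$. \qed

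\section{Proof of Theorem~\ref{thm.value}}\label{s.value}

Put $\Gamma_0=\ell(u^\circ)-\ell(w)$.

\paragraph{Upper bound.}
A product of non-negative numbers is a supermodular function of its factors, while the edge density and $I$ are integrals of pointwise functions. Hence, for every graphon $W$ and every constant $a$,
\[
F(W\vee a)+F(W\wedge a)\ge F(W)+\ell(a).
\]
By \eqref{holder}, $F(W\wedge a)\le\max_{[0,a]}\ell$ and $F(W\vee a)\le\max_{[a,1]}\ell$.

Follow the path $W\vee a$ as $a$ increases from $0$ to $u^*$. Along it,
\[
F(W\vee a)\ge F(W)-\big[\max\nolimits_{[0,a]}\ell-\ell(a)\big]\ge F(W)-\Gamma_0,
\]
and the end point $W'=W\vee u^*$ satisfies $F(W')\ge F(W)$. Next follow $W'\wedge a$ as $a$ decreases from $1$ to $u^*$. Along this path,
\[
F(W'\wedge a)\ge F(W')-\big[\max\nolimits_{[a,1]}\ell-\ell(a)\big]\ge F(W)-\Gamma_0,
\]
and the end point is the constant $u^*$. Thus $\Lambda(W)\ge F(W)-\Gamma_0$ for all $W$.

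\paragraph{Lower bound.}
Suppose that $w$ is symmetric. Every path from $u^\circ$ to $u^*$ contains a graphon $W$ with $t(H,W)=w^k$. The generalised H\"older inequality $t(H,W)\le(\int W^d)^{k/d}$ \cite[Corollary~3.2]{LZ} gives $\int W^d\ge w^d$. The supporting line of $x\mapsto I_p(x^{1/d})$ at $w^d$ has a positive slope $\lambda$, since $w>p$. Therefore
\[
\int I_p(W)\ge I_p(w)+\lambda\Big(\int W^d-w^d\Big)\ge I_p(w),
\]
and so $F(W)\le\ell(w)$. Hence $\Lambda(u^\circ)\le\ell(w)$, which gives $\Gamma\ge\Gamma_0$. \qed

\end{document}
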